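# A short proof of the Boulanger–Courtois inequality for coexact 1-forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boulanger and Courtois bounded the first eigenvalue on coexact 1-forms from below by an isoperimetric constant for null-homologous curves. We give a self-contained proof from two short lemmas. The first uses concatenation of loops and one integration along a flow. The second uses Bochner's formula and the maximum principle. The proof needs no probability, weak KAM theory, Sobolev inequality or volume comparison, and it gives a closed formula for the constant.

## 1. Statement and previous work

Let $M$ be a closed connected Riemannian manifold of dimension $n\ge2$. Let $\lambda>0$ be the smallest eigenvalue of $\Delta=d\delta+\delta d$ on coexact 1-forms. Call a closed curve $\gamma$ *null-homologous* if its class in $H_1(M;\mathbb R)$ vanishes, and set

$$A(\gamma)=\inf_{\partial S=r\gamma}\frac{\operatorname{Area}(S)}{r},\qquad h^1=\inf_\gamma\frac{\ell(\gamma)}{A(\gamma)}.$$

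Here $\ell$ is length, $r$ ranges over positive integers, $S$ over rectifiable 2-currents, and $\gamma$ over smooth immersed null-homologous closed curves. Small circles show that $h^1<\infty$.

**Theorem A (Boulanger–Courtois [BC]).** *Fix the dimension $n$. For all $a<b$ and $D>0$ there is $C>0$ such that every closed orientable $M$ with diameter at most $D$ and sectional curvature in $[a,b]$ satisfies*

$$\lambda\ge\min(1,Ch^1)^2.$$

The notation of [BC] suppresses the dependence on $n$. The appendix shows that this dependence is necessary.

### Previous proofs

We know of two proofs.

- Boulanger and Courtois sample many trajectories of a volume-preserving flow. They join the trajectories, add loops to cancel the homology class, and control the errors with the law of large numbers.
- Rudd [R, Theorem 0.3] gave a shorter proof in 2026, the simplest we know of. It imports the equality of the Lagrangian and Hamiltonian definitions of Mañé's strict critical value. That equality combines theorems of Contreras–Iturriaga–Paternain–Paternain [CIPP] and Paternain–Paternain [PP].

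Both proofs finish by quoting Gallot's mean value inequality (see [B, p. 391]), which rests on an isoperimetric inequality under Ricci and diameter bounds. Earlier, Lipnowski and Stern [LS] proved related estimates for hyperbolic manifolds.

### What is new

We prove Theorem A without the random curves and without any of these three imported theorems. Homology is handled by a comparison of two ratios, inequality (4) below. Gallot's theorem is replaced by a direct maximum principle argument.

Write the Weitzenböck formula as $\Delta=\nabla^*\nabla+W$. The proof gives the following explicit statement.

**Theorem B.** *Suppose that $\operatorname{diam}M\le D$ and that $W\ge-\kappa$ on 1-forms and on 2-forms, where $\kappa\ge0$. Then, whether or not $M$ is orientable,*

$$(h^1)^2\le\lambda\,\exp\!\Big(\big(1+D\sqrt{\kappa+\lambda}\,\big)^2\Big).\tag{1}$$

*In particular, $\lambda\ge\min(1,Ch^1)^2$ with $C=\exp\big(-\tfrac12(1+D\sqrt{\kappa+1}\,)^2\big)$.*

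Theorem B contains Theorem A. Indeed, $W$ is a universal linear function of the curvature tensor, which is recovered from the sectional curvatures by polarization. So one can take $\kappa=c(n)\max(|a|,|b|)$.

It also contains the two refinements noted in [BC]. In dimension 3 it suffices that $\operatorname{Ric}\ge-\kappa$, since $W=\operatorname{Ric}$ on 1-forms and $W$ commutes with the local Hodge star. In any dimension it suffices to bound the curvature operator from below, since this bounds $W$ from below [GM].

**Credit.** The inequality of Lemma 1 is already contained in the arguments of [BC] and [R], and averaging along the flow is the starting idea of [BC]. Step 1 of our proof is an elementary counterpart of the theorem of [PP], obtained by applying the extension step of the Hahn–Banach theorem directly to loops. For Hahn–Banach arguments on currents, see [Su, Si]. The gradient estimate inside Lemma 2 is Hamilton's [H, Theorem 1.1], and we include its proof. Integrating a dimension-free Harnack inequality to get a supremum bound is a familiar device; compare [W].

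**Notation.** Let $\mu$ be the Riemannian measure divided by $\operatorname{vol}M$. All $L^p$ norms refer to $\mu$. Paths and loops are piecewise smooth.

## 2. The geometric lemma

**Lemma 1.** *Every smooth coexact 1-form $\beta$ satisfies $h^1\|\beta\|_2\le\|d\beta\|_\infty$.*

*Proof.* We may assume $h^1>0$. Put $K=\|d\beta\|_\infty/h^1$, and for a path $\gamma$ put

$$F(\gamma)=\int_\gamma\beta-K\ell(\gamma).$$

This function is additive under concatenation. If $\partial S=r\gamma$, then $r\int_\gamma\beta=\int_Sd\beta\le\|d\beta\|_\infty\operatorname{Area}(S)$. Hence the definition of $h^1$ gives

$$F(\gamma)\le0\quad\text{for every null-homologous loop }\gamma.\tag{2}$$

(To pass from immersed to piecewise smooth loops, reparametrize smoothly and approximate in $C^1$ by immersions. For $n\ge3$ one can approximate by embeddings, so the proof also applies if $h^1$ is defined using only embedded curves.)

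**Step 1.** *Fix $p\in M$. There is a closed 1-form $\eta$ such that*

$$F(\gamma)\le\int_\gamma\eta\quad\text{for every loop }\gamma\text{ based at }p.\tag{3}$$

Let $\eta_1,\dots,\eta_k$ be smooth closed forms representing a basis of $H^1(M;\mathbb Z)$. Their periods map the loops at $p$ onto $\mathbb Z^k$. Let $L_j$ be the set of loops at $p$ on which $\eta_{j+1},\dots,\eta_k$ integrate to zero. By (2), $F\le0$ on $L_0$.

Suppose that an additive function $G$ on the loops at $p$ satisfies $G\le0$ on $L_{j-1}$. The integer $P(\gamma)=\int_\gamma\eta_j$ takes both signs on $L_j$. Given $\gamma,\gamma'\in L_j$ with $P(\gamma)>0>P(\gamma')$, concatenate $|P(\gamma')|$ copies of $\gamma$ and $P(\gamma)$ copies of $\gamma'$. The resulting loop lies in $L_{j-1}$, so $|P(\gamma')|\,G(\gamma)+P(\gamma)\,G(\gamma')\le0$. That is,

$$\frac{G(\gamma)}{P(\gamma)}\le\frac{G(\gamma')}{P(\gamma')}.\tag{4}$$

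Choose a real number $c_j$ between the supremum of the left side and the infimum of the right side. Then $G-c_jP$ is additive and is $\le0$ on all of $L_j$.

Starting from $G=F$, do this for $j=1,\dots,k$. Since $L_k$ contains every loop at $p$, we obtain (3) with $\eta=\sum c_j\eta_j$.

**Step 2.** Any path $\sigma$ becomes a loop at $p$ when we add two paths of length at most $\operatorname{diam}M$. So (3) gives a constant $C_0$ such that $F(\sigma)-\int_\sigma\eta\le C_0$ for all paths $\sigma$.

Apply this to the trajectories of the flow $\phi_t$ of the vector field dual to $\beta$. For all $x\in M$ and $T>0$,

$$\int_0^T\big(|\beta|^2-K|\beta|-\langle\eta,\beta\rangle\big)(\phi_tx)\,dt\le C_0 .$$

Since $\beta$ is coexact, the flow preserves $\mu$, and $\beta$ is $L^2$-orthogonal to the closed form $\eta$. Integrating over $x$ therefore gives

$$T\big(\|\beta\|_2^2-K\|\beta\|_1\big)\le C_0.$$

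Letting $T\to\infty$, we get $\|\beta\|_2^2\le K\|\beta\|_1\le K\|\beta\|_2$. ∎

## 3. The analytic lemma

Assume the hypotheses of Theorem B. Bochner's formula gives

$$\Delta|\alpha|^2\le2\langle\Delta\alpha,\alpha\rangle+2\kappa|\alpha|^2\qquad(\deg\alpha=1,2).\tag{5}$$

We use the weak maximum principle in the following form. Let $V$ be a smooth time-dependent vector field. If a smooth function $Q$ on $M\times[0,\tau]$ satisfies $(\partial_t+\Delta+V)Q\le0$ and $Q(\cdot,0)\le0$, then $Q\le0$.

**Lemma 2.** *Let $B>2\kappa$, and let $u>0$ be a smooth function with $\Delta u\le Bu$. Then*

$$\max u\le\exp\!\Big(\big(1+D\sqrt{B/2}\,\big)^2\Big)\int_Mu\,d\mu.$$

*Proof.* Normalize so that $\max u=u(x_0)=1$. Let $v$ solve $(\partial_t+\Delta)v=0$ with $v(\cdot,0)=u$. The maximum principle gives $e^{-Bt}u\le v\le1$. Thus $f=-\log v$ is smooth and satisfies

$$f\ge0,\qquad f(x_0,1/B)\le1.$$

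Put $q=|df|^2$. The heat equation becomes $(\partial_t+\Delta)f=-q$. Since $d$ commutes with $\partial_t+\Delta$, inequality (5) for $\alpha=df$ gives

$$(\partial_t+\Delta)q\le-2\langle dq,df\rangle+Bq.$$

In terms of the operator $\square=\partial_t+\Delta+2\langle df,d\,\cdot\,\rangle$, these relations read $\square f=q$ and $\square q\le Bq$. Hence

$$\square(tq-2f)\le(Bt-1)\,q\le0\qquad(0\le t\le1/B).$$

As $tq-2f\le0$ at $t=0$, the maximum principle gives $|df|^2\le2Bf$ at time $1/B$.

At that time $\sqrt f$ is therefore $\sqrt{B/2}$-Lipschitz: differentiate $\sqrt{f+s}$ and let $s\downarrow0$. Comparing with the value at $x_0$, we find $f(\cdot,1/B)\le(1+D\sqrt{B/2}\,)^2$ on all of $M$. The heat equation preserves integrals, so

$$\int_Mu\,d\mu=\int_Me^{-f(\cdot,1/B)}\,d\mu\ge\exp\!\Big(-\big(1+D\sqrt{B/2}\,\big)^2\Big).\qquad∎$$

## 4. Proof of Theorem B

Let $\beta$ be a coexact eigenform for $\lambda$ with $\|\beta\|_2=1$, and put $\omega=d\beta$. Then $\Delta\omega=\lambda\omega$ and $\|\omega\|_2^2=\lambda$.

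By (5), Lemma 2 applies to $u=|\omega|^2+\varepsilon$ with $B=2(\kappa+\lambda)$, for every $\varepsilon>0$. Letting $\varepsilon\to0$ and using Lemma 1, we get

$$(h^1)^2\le\|\omega\|_\infty^2\le\lambda\,\exp\!\Big(\big(1+D\sqrt{\kappa+\lambda}\,\big)^2\Big).$$

This is (1). If $\lambda\le1$, it gives $\lambda\ge(Ch^1)^2$. If $\lambda>1$, the bound $\lambda\ge\min(1,Ch^1)^2$ is trivial. This proves Theorems B and A. ∎

## Appendix. Two conventions in Theorem A are necessary

This appendix is not used in the proof. It shows that our reading of the statement in [BC] loses no generality.

### The constant must depend on the dimension

For $m\ge2$, let $z$ be a coordinate function on the unit sphere $S^m$. Give $S^1\times S^m$ the metric

$$g=d\theta^2+e^{2z^2}g_{S^m}.$$

We show that its diameter, sectional curvature and $1/h^1$ are bounded independently of $m$, while $\lambda\to0$ as $m\to\infty$.

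*Diameter and curvature.* The standard product metric $g_0$ satisfies $g_0\le g\le e^2g_0$, which bounds the diameter. On the round sphere, $\varphi=z^2$ has $|d\varphi|\le1$ and a Hessian of operator norm at most 2. For round-orthonormal $X,Y$, the sectional curvature of $e^{2\varphi}g_{S^m}$ is

$$e^{-2\varphi}\big(1-\nabla^2\varphi(X,X)-\nabla^2\varphi(Y,Y)+(X\varphi)^2+(Y\varphi)^2-|d\varphi|^2\big).$$

Hence $|\sec_g|\le5$.

*Filling.* Let $\gamma=(\theta,\sigma)$ be a smooth null-homologous closed curve, so that $\theta$ has degree zero. Almost every $y\in S^m$ lies outside the images of $\pm\sigma$. For such $y$, contract $\sigma$ to $y$ along minimal round geodesics, keeping $\theta$ fixed. The final curve $(\theta,y)$ is zero as a current, so this homotopy fills $\gamma$.

Let $R(t)$ be the round distance from $y$ to $\sigma(t)$. The two partial derivatives of the homotopy have $g_0$-norms at most $\pi$ and $|\dot\gamma|_{g_0}/\sin R$. Therefore

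$$A(\gamma)\le\pi e^2\int\frac{|\dot\gamma(t)|_g}{\sin R(t)}\,dt.$$

With $I_j=\int_0^\pi\sin^js\,ds$, the mean of $1/\sin R(t)$ over $y$ is

$$I_{m-2}/I_{m-1}\le I_{m-2}/I_m=m/(m-1)\le2.$$

Averaging over $y$ gives $h^1\ge1/(2\pi e^2)$.

*Eigenvalue.* Fix a smooth odd function $\psi$ equal to 1 on $[1/2,1]$, and let $\beta=\psi(z)\,d\theta$. This form is coclosed and orthogonal to $d\theta$, which spans the harmonic 1-forms. So it is coexact. Moreover $|d\beta|\le\max|\psi'|$, and on $\{|z|\ge1/2\}$ we have $d\beta=0$ and $|\beta|=1$.

The distribution of $z$ under $\mu$ has density proportional to $e^{2z^2}\rho(z)^{m-2}$, where $\rho(z)=e^{z^2}\sqrt{1-z^2}$ is strictly increasing on $[0,1/\sqrt2]$. Bounding $\|\beta\|_2^2$ below by the contribution of $\{0.6\le z\le0.7\}$, we get

$$\lambda\le\frac{\|d\beta\|_2^2}{\|\beta\|_2^2}\le c\left(\frac{\rho(0.5)}{\rho(0.6)}\right)^{m-2}\longrightarrow0,$$

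with $c$ independent of $m$.

### On surfaces, curves must be allowed to cross themselves

The flat torus $\mathbb R/4\pi\mathbb Z\times\mathbb R/\varepsilon\mathbb Z$ has $\lambda=1/4$ for small $\varepsilon$. An embedded null-homologous closed curve of length $\ell$ bounds a disc. Lifting to the plane shows that the disc projects to a set of length at most $\ell/2$ in the first circle, so its area is at most $\varepsilon\ell/2$. Admitting only embedded curves would thus give $h^1\ge2/\varepsilon$, and Theorem A would fail for $n=2$.
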